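\documentclass[11pt]{amsart}
\usepackage{amssymb}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}{20pt}{6pt}{\large\bfseries}}
\makeatother
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ct}{\mathcal{C}_\theta}
\newcommand{\Dt}{\mathcal{D}_\theta}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{(d)}{=}}

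\begin{document}

\title[Transformations of L\'evy exponents and intertwinings]{Transformations of L\'evy exponents and the intertwinings they induce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chazal, Kyprianou and Patie studied a two-parameter transformation of the Laplace exponents of spectrally negative L\'evy processes, and showed that it intertwines positive self-similar Markov processes through beta kernels which do not depend on the exponent. We determine all weighted compositions that preserve these exponents, and all Markov kernels that share this property of the beta kernels. Both families are infinite-dimensional. For non-lattice processes with jumps of either sign, we also find every pair of self-similar semigroups intertwined by a beta kernel, and we characterize the pairs intertwined by some Markov kernel.
\end{abstract}

\maketitle

\section{Introduction}

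Let $\xi=(\xi_t,t\geq0)$ be a real L\'evy process, killed at an independent exponential time $\zeta$ of rate $\kappa\geq0$. Its exponent is defined by $\E[e^{z\xi_t};t<\zeta]=e^{t\Psi(z)}$ and has the form
\begin{equation}\label{LK}
\Psi(z)=-\kappa+az+\tfrac12\sigma^2z^2+\int_\R\big(e^{zy}-1-zy\one_{\{|y|<1\}}\big)\Pi(dy),\qquad z\in i\R .
\end{equation}
These functions form a convex cone $\N$, closed under pointwise limits that are continuous at $0$. Let $\N^*$ be the set of exponents with no zero on $i\R\setminus\{0\}$; this excludes only the unkilled processes that live on a lattice. Let $\B$ be the set of non-zero Bernstein functions.

The exponents with $\Pi(0,\infty)=0$ form a cone $\N_-$, and they extend to $\Re z\geq0$. As functions on $(0,\infty)$, they are those $\psi$ for which $\psi''$ is completely monotone and $\psi(0+)\leq0$, a class closed under pointwise limits. For $\psi\in\N_-$ the derivative of $\psi(u)/u$ is completely monotone. The members of $\N_-$ that are $O(u)$ at infinity are exactly the functions
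\begin{equation}\label{BV}
\psi(u)=bu-u\int_0^\infty e^{-ux}p(x)\,dx,\qquad b\in\R,\quad p\geq0\text{ non-increasing}.
\end{equation}
Throughout, factors in a product of random variables are independent and $B(a,b)$ is a beta variable. For a random variable $V>0$, the multiplicative kernel $\Lambda_V$ is given by $\Lambda_Vf(x)=\E[f(Vx)]$.

Chazal, Kyprianou and Patie \cite[Proposition 2.2]{CKP} proved that
\[
\T_{\delta,\beta}\psi(u)=\frac{u+\beta-\delta}{u+\beta}\,\psi(u+\beta)-\frac{\beta-\delta}{\beta}\,\psi(\beta)
\]
maps $\N_-$ into itself, and followed its action on scale functions, exponential functionals and positive self-similar Markov processes (pssMp). Let $\theta$ be the largest root of $\psi$, let $\psi_\theta=\psi(\cdot+\theta)$, and let $P^\psi$ be the self-similar semigroup attached to $\psi$. Under a non-vanishing hypothesis on a Mellin transform, \cite[Theorem 5.2]{CKP} gives
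\begin{equation}\label{old}
P_t^{\psi_\theta}\Lambda_V=\Lambda_VP_t^{\T_{\delta,\theta}\psi},\qquad V=B(1+\theta-\delta,\delta),\quad 0<\delta<\theta+1 .
\end{equation}
One kernel thus serves all exponents with the given root.

Later work extended $\T_{\beta,\beta}$ to certain processes with two-sided jumps \cite{PS12,Alili}. Patie and Savov \cite{PS18} computed the Mellin transforms of exponential functionals and entrance laws, from which the non-vanishing hypothesis follows, and obtained intertwinings involving two-sided jumps. Intertwinings with Bessel semigroups, and by operators on $L^2$ that need not be Markov, are studied in \cite{PSZ,PSar}. Our purpose is to find all the transformations and kernels with the properties discovered in \cite{CKP}.

In Section 2 we determine the maps $\psi\mapsto m\cdot(\psi\circ g)$ that preserve $\N_-$. Up to an Esscher transform, $\T_{\delta,\beta}$ is the case of affine $g$, whereas every complete Bernstein function $g$ turns out to be allowed. We also determine the multipliers that can replace $(u+\theta-\delta)/(u+\theta)$ at a root. Sections 3 and 4 draw the consequences for scale functions and exponential functionals. Section 5 contains the main result, Theorem \ref{main}, which lists all Markov kernels that can play the role of $\Lambda_V$ in \eqref{old}. Among them are explicit kernels for $\delta\geq\theta+1$. Before that, for jumps of either sign, we characterize the pairs of semigroups intertwined by some Markov kernel (Theorem \ref{crit}) and by a beta kernel (Theorem \ref{beta}).

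\section{The transformation $\T_g$ and the product $\star$}

\subsection{Weighted compositions}

\begin{definition}
For $g:(0,\infty)\to(0,\infty)$ and $\psi\in\N_-$, let
\[
\T_g\psi(u)=\frac{u}{g(u)}\,\psi(g(u)),\qquad u>0 .
\]
If $g\in\B$, let $S$ be the subordinator with Laplace exponent $g$, sent to $+\infty$ when killed, and let $L_x=\inf\{s:S_s>x\}$. We write $g\in\G$ if $x\mapsto\E[L_x\wedge a]$ is concave on $[0,\infty)$ for every $a>0$.
\end{definition}

Observe that $\T_g\T_h=\T_{h\circ g}$. For $g(u)=u+\delta$ we have $L_x=x\wedge\mathbf e_\delta$, with $\mathbf e_\delta$ exponential of rate $\delta$, so $g\in\G$. For this $g$,
\[
\T_{\delta,\beta}\psi(u)=\T_g\psi(u+\beta-\delta)-\T_g\psi(\beta-\delta)
\]
is an Esscher transform of $\T_g\psi$. The next theorem assumes no regularity of $m$ or $g$.

\begin{thm}\label{comp}
Let $m:(0,\infty)\to\R$ be non-zero and $g:(0,\infty)\to(0,\infty)$ non-constant. The map $\psi\mapsto m\cdot(\psi\circ g)$ sends $\N_-$ into itself if and only if it equals $c\T_g$ with $c\neq0$ and, for every $a>0$, there are a constant $k_a$ and a non-increasing $p_a\geq0$ such that
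\begin{equation}\label{Ga}
G_a(u):=\int_0^ae^{-sg(u)}ds=k_a+\operatorname{sgn}(c)\int_0^\infty e^{-ux}p_a(x)\,dx,\qquad u>0 .
\end{equation}
In that case $cg'$ is completely monotone. In particular, $\T_g$ preserves $\N_-$ if and only if $g\in\G$.
\end{thm}

\begin{proof}
Suppose that $\N_-$ is preserved. The choices $\psi(u)=\pm u$ show that $mg$ and $-mg$ are both convex and non-positive at $0+$. Hence $m(u)g(u)=cu$ with $c\ne0$. The image of $e^{-au}-1$ is $-cuG_a(u)$, which is $O(u)$, so \eqref{BV} gives \eqref{Ga}. The image of $u^2$ is $cug(u)$, so $cg'$ is completely monotone.

Conversely, under \eqref{Ga}, the map $c\T_g$ sends $\pm u$ and all the functions $e^{-au}-1$ into $\N_-$. Every $\psi\in\N_-$ is a pointwise limit on $(0,\infty)$ of positive combinations of these. Hence $c\T_g\psi\in\N_-$.

Finally, for $g\in\B$, the function $G_a$ is the Laplace transform of the measure $U_a=\int_0^a\P(S_s\in\cdot)\,ds$, and $U_a[0,x]=\E[L_x\wedge a]$. So \eqref{Ga} with $c>0$ says that this function is concave.
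\end{proof}

The class $\G$ is large. Write $g\in\B$ as $g(u)=\mathtt du+u\int_0^\infty e^{-ux}\overline\nu(x)dx$, where $\mathtt d$ is the drift, $\nu$ is the L\'evy measure and $\overline\nu(x)=g(0)+\nu(x,\infty)$.

\begin{thm}\label{logconvex}
If $\overline\nu$ is log-convex, then $g\in\G$. In particular, $\T_g$ preserves $\N_-$ for every complete Bernstein function $g\in\B$.
\end{thm}

\begin{proof}
The case $\overline\nu\equiv0$ is trivial. Consider first a random walk $(T_n)$ from $0$, with steps in $\{1,2,\ldots,\infty\}$, such that $F_k=\P(T_1>k)$, $k\geq0$, is positive and log-convex. Then $h_k=1-F_{k+1}/F_k$ is non-increasing. We claim that
\[
v^N_j=\sum_{n=0}^N\P(T_n=j)
\]
is non-increasing in $j\geq0$ for each $N$. This is clear for $N=0$, and always $v^N_0=1\geq v^N_1$. Decomposing at the last position in $[0,j]$ gives
\[
v^{N+1}_{j+1}=\sum_{k=0}^jv^N_{j-k}F_kh_k,\qquad \P(T_{N+1}>j)=\sum_{k=0}^jv^N_{j-k}F_k .
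\]
Use these identities at $j-1$ and at $j$, writing $h_k=h_j+(h_k-h_j)$. For $j\geq1$ we get
\[
v^{N+1}_j-v^{N+1}_{j+1}=h_j\P(T_{N+1}=j)+\sum_{k=0}^{j-1}\big(v^N_{j-1-k}-v^N_{j-k}\big)F_k(h_k-h_j),
\]
and the claim follows by induction.

For $\varepsilon>0$ put $c_k=\int_0^1\overline\nu((k+s)\varepsilon)ds+\varepsilon^{-1}\mathtt d\,\one_{\{k=0\}}$. This sequence is non-increasing and log-convex, so we may take $F_k=c_k/c_0$. As $\varepsilon\to0$,
\[
g_\varepsilon(u):=c_0\big(1-\E[e^{-u\varepsilon T_1}]\big)=(1-e^{-u\varepsilon})\sum_{k\geq0}c_ke^{-uk\varepsilon}\longrightarrow g(u).
\]
If $K$ is a Poisson variable of mean $c_0a$, then
\[
\int_0^ae^{-sg_\varepsilon(u)}ds=\frac1{c_0}\sum_{n\geq0}\P(K>n)\E[e^{-u\varepsilon T_n}]=\sum_{j\geq0}b_je^{-uj\varepsilon},
\]
where $b_j=c_0^{-1}\E[v_j^{K-1};K\geq1]$ is non-increasing. Therefore $\varepsilon^{-1}(1-e^{-u\varepsilon})\sum_jb_je^{-uj\varepsilon}$ is a Bernstein function. So is its limit $uG_a(u)$, and this is \eqref{Ga} with $c>0$.
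\end{proof}

We do not have a description of $\G$ directly in terms of $\nu$. The next two examples rule out the two natural candidates, and the third shows that $c<0$ does occur. A hat denotes the Laplace transform, and $K$ is now Poisson of mean $a$.

\begin{exa}[Log-convexity is not necessary]
Let $g=1-\widehat f$, where $f(x)=\eta(1+3(1-x)^+)\one_{(0,3/2)}(x)$ and $\eta>0$ is small. On $(1,3/2)$ the tail $\overline\nu$ is affine and strictly decreasing, so it is not log-convex. The density of $U_a$ on $(0,\infty)$ is $\sum_{n\geq1}\P(K>n)f^{*n}$, a positive combination of the functions $v_N=\sum_{n=1}^Nf^{*n}$. For $n\geq2$, $f^{*n}$ has Lipschitz constant at most $(C\eta)^n$. On $(0,1)$ we have $f'=-3\eta$. On $(1,3/2)$ we have $f'=0$ and
\[
(f*f)'(x)=\eta^2\big(1-\tfrac92(2-x)^2\big)\leq-\eta^2/8 .
\]
So for small $\eta$ every $v_N$ is non-increasing on $(0,3/2)$, and it jumps down at $3/2$. Beyond that point $v_{N+1}(x)=\int_0^{3/2}f(y)v_N(x-y)dy$, which is non-increasing by induction. Hence $g\in\G$.
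\end{exa}

\begin{exa}[Testing on $u^2$ and $-1$ is not enough]
Let $g(u)=u+1-r(u)$ with $r(u)=\frac12\int_0^1e^{-uy}dy$. Its L\'evy density is non-increasing, so $ug(u)\in\N_-$. The function $(1-r(u))/(u+1)$ is the Laplace transform of $e^{-x}(1-\frac12\int_0^{x\wedge1}e^ydy)\geq0$. Therefore
\[
1-\frac u{g(u)}=\frac{1-r(u)}{u+1}\sum_{n\geq0}\Big(\frac{r(u)}{u+1}\Big)^n
\]
is completely monotone, and $-u/g(u)\in\N_-$. Yet $g\notin\G$, because for $a<x<1$ the density of $U_a$ is the strictly increasing function
\[
\sum_{n\geq1}\int_0^ae^{-s}\frac{(s/2)^n}{n!}\frac{(x-s)^{n-1}}{(n-1)!}\,ds .
\]
\end{exa}

\begin{exa}[A decreasing $g$]
Let $g=1+\eta\widehat\rho$ with $\rho(x)=(1+x)^{-2}$. The identity in \eqref{Ga} holds with $c<0$ and $p_a=\sum_{n\geq1}(-1)^{n-1}\P(K>n)\eta^n\rho^{*n}$. The formula
\[
(f*h)'(x)=f(\tfrac x2)h(\tfrac x2)+\int_0^{x/2}\big(f'(x-y)h(y)+h'(x-y)f(y)\big)dy
\]
gives $|(\rho^{*n})'(x)|\leq C^n(1+x)^{-3}$ by induction. For small $\eta$, independent of $a$, the term $n=1$ thus dominates $p_a'$, and $p_a$ decreases to $0$. Hence $-\T_g$ preserves $\N_-$.
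\end{exa}

\subsection{Multipliers at a root}

At a root $\theta$, the transformation $\T_{\delta,\theta}$ multiplies $\psi_\theta$ by a fixed function. We now find all such multipliers, allowing the product to have jumps of both signs.

\begin{definition}
For $\theta>0$, let $\Ct$ consist of the non-zero $\psi\in\N_-$ with $\psi(0)=0$ and $\E[e^{-\theta\xi_1}]\leq1$. For $\theta=0$, replace the last condition by $\psi'(0+)\geq0$. Let $\Dt$ consist of the non-zero exponents
\[
\chi(z)=-\kappa+cz+\int_\R(e^{zy}-1)\pi(y)\,dy,\qquad\kappa,c\geq0,\quad\int_\R(1\wedge|y|)\pi(y)dy<\infty,
\]
for which $e^{-\theta y}\pi(y)$ is non-increasing on $(-\infty,0)$ and on $(0,\infty)$. Finally, put
\[
(\chi\star\psi)(z)=\chi(z)\psi(z)/z .
\]
\end{definition}

The exponents $\psi_\theta$ in \eqref{old} belong to $\Ct$. By integration by parts, each $\psi\in\Ct$ equals $z\phi(z)$, where $\phi\in\B$ is given by
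\begin{equation}\label{phi}
\phi(z)=b+\tfrac12\sigma^2(z+\theta)+\int\phi_{|y|}(z)\Pi(dy),\qquad\phi_a(z)=\int_0^a(e^{\theta x}-e^{-zx})dx,
\end{equation}
with $b=\phi(-\theta)\geq0$. Both $\Ct$ and $\Dt$ are contained in $\N^*$. We have $\T_{\delta,\theta}\psi=\chi_\delta\star\psi_\theta$, where
\begin{equation}\label{chid}
\chi_\delta(z)=z\,\frac{z+\theta-\delta}{z+\theta}
\end{equation}
belongs to $\Dt$, with $\pi(y)=\delta\theta e^{\theta y}\one_{\{y<0\}}$.

\begin{thm}\label{prod}
Let $\theta\geq0$ and let $\chi\in\N$ be non-zero. The following are equivalent.
\begin{enumerate}
\item $\chi\star\psi\in\N$ for every $\psi\in\Ct$.
\item $(z+\theta)\chi(z)\in\N$.
\item $\chi\in\Dt$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $z(z+\theta)\in\Ct$, (1) implies (2).

Assume (2), and let $\Pi$ and $\widetilde\Pi$ be the L\'evy measures of $\chi$ and $(z+\theta)\chi$. An exponent is the Fourier transform of a tempered distribution that agrees with its L\'evy measure away from $0$. Hence $\widetilde\Pi=\theta\Pi-\Pi'$ on $\R\setminus\{0\}$, that is, $(e^{-\theta y}\Pi)'=-e^{-\theta y}\widetilde\Pi\leq0$. So $\Pi$ has a density $\pi$ with the required monotonicity. It is bounded on $(-1,0)$, and $\pi(y)\leq C(1+\widetilde\Pi(y,1))$ on $(0,1)$. This gives $\int(1\wedge|y|)\pi(y)dy<\infty$. Since $(z+\theta)\chi(z)=O(|z|^2)$, the exponent $\chi$ has no Gaussian part. Its drift is the limit of $\chi(z)/z$ at $i\infty$. This is also the limit of $(z+\theta)\chi(z)/z^2$, which is non-negative. Thus (3) holds.

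Assume (3). By \eqref{phi}, and because $2\phi_a(z)/a^2\to z+\theta$ as $a\to0$, it suffices to show that $\chi\phi_a\in\N$. As $z\phi_a(z)\in\N$, we may take $c=0$. Replacing $\pi$ on $(0,\infty)$ by $\min(\pi(y),ne^{\theta y})$ and letting $n\to\infty$, we may also assume that $\lambda=\kappa+\int\pi$ is finite. Then $\chi(z)\phi_a(z)=\int e^{zy}\mu(dy)$ for a finite signed measure $\mu$ of total mass $-\kappa\phi_a(0)\leq0$. It consists of an atom at $0$ and the density
\[
\int_0^a\big(e^{\theta x}\pi(y)-\pi(y+x)\big)dx+\lambda\one_{(-a,0)}(y).
\]
For $y\notin[-a,0]$, the points $y$ and $y+x$ lie on the same side of $0$, so the integrand is non-negative. For $y\in(-a,0)$, the density is non-negative because $\lambda\geq\int\pi$. Hence $\chi\phi_a$ is the exponent of a possibly killed compound Poisson process.
\end{proof}

\noindent\textbf{Related transformations.} The map $\T_g$ with $g(u)=u+\beta$ is due to Kyprianou and Patie \cite{KP} and, for subordinators, to Gnedin \cite{Gnedin}. Compositions of branching mechanisms with Bernstein functions, without the weight $u/g(u)$, were studied by Bertoin, Roynette and Yor \cite{BRY}. For $\theta=0$, the implication $(3)\Rightarrow(1)$ in Theorem \ref{prod} is Vigon's theorem on philanthropy \cite{Vigon}.

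\medskip
\noindent\textbf{Renewal theory.} For $N=\infty$, the claim in the proof of Theorem \ref{logconvex} is classical; see Kaluza \cite{Kaluza} and Brown \cite{Brown}. Our recursion adapts Kaluza's argument so as to keep track of the number of steps. Yu \cite{Yu} showed that log-convexity is not necessary for $N=\infty$.

\section{Scale functions for spectrally negative L\'evy processes}

If $\psi\in\N_-$ is eventually positive, its scale function $W_\psi$ is the right-continuous non-decreasing function on $[0,\infty)$ with Laplace transform $1/\psi(u)$ for $u>\theta$, where $\theta$ is the largest root of $\psi$. On scale functions, $\T_g$ acts by a random change of variable.

\begin{thm}
If $g\in\G$ and $g(\infty)>\theta$, then
\[
W_{\T_g\psi}(x)=\E[W_\psi(L_x)],\qquad x\geq0 .
\]
\end{thm}

\begin{proof}
For fixed $s$ we have $\P(L_x\geq s)=\P(S_s\leq x)$. The right-hand side is therefore $\int_{[0,\infty)}\P(S_s\leq x)W_\psi(ds)$. When $g(u)>\theta$, its Laplace transform is
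\[
\frac1u\int_{[0,\infty)}e^{-sg(u)}W_\psi(ds)=\frac{g(u)}{u\psi(g(u))}=\frac1{\T_g\psi(u)} .
\]
Being monotone, it is finite everywhere, and it is right-continuous by dominated convergence.
\end{proof}

\begin{exa}
For $g(u)=u+\beta$ we get $\E[W_\psi(x\wedge\mathbf e_\beta)]$, the first formula of \cite[Theorem 3.1]{CKP}. For $g(u)=u^\alpha$ with $0<\alpha<1$, the exponent $u^{1-\alpha}\psi(u^\alpha)$ has scale function $\E[W_\psi(x^\alpha L_1)]$, where $L_1$ has the Mittag-Leffler law.
\end{exa}

\section{Exponential functionals}

Every non-zero $\Psi\in\N$ has a Wiener--Hopf factorization $\Psi(z)=-\phi_+(-z)\phi_-(z)$. The ladder height exponents $\phi_\pm\in\B$ are defined up to the change $(c\phi_+,\phi_-/c)$. For $\phi\in\B$, the Bernstein-gamma function of \cite{PS18} is
\[
\Gamma_\phi(z)=\lim_{n\to\infty}\frac{\phi(1)\cdots\phi(n)\,\phi(n)^z}{\phi(z)\phi(z+1)\cdots\phi(z+n)},\qquad\Re z>0 .
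\]
It is holomorphic and zero-free, with $\Gamma_\phi(1)=1$ and $\Gamma_\phi(z+1)=\phi(z)\Gamma_\phi(z)$. The recurrence extends it continuously to the points of $i\R$ where $\phi\neq0$. The definition shows that $\Gamma_{\phi(\cdot+c)}$ is proportional to $\Gamma_\phi(\cdot+c)$ for $c>0$, and that
\begin{equation}\label{mult}
\phi_1\phi_2=\phi_3\phi_4\quad\Longrightarrow\quad\Gamma_{\phi_1}\Gamma_{\phi_2}=\Gamma_{\phi_3}\Gamma_{\phi_4}.
\end{equation}
The variable $I_\Psi=\int_0^\zeta e^{-\xi_s}ds$ is finite if and only if $\phi_-(0)>0$. In that case Patie and Savov \cite[Section 2.2]{PS18} proved that
\begin{equation}\label{MI}
\E[I_\Psi^{z-1}]=\phi_-(0)\frac{\Gamma(z)\Gamma_{\phi_-}(1-z)}{\Gamma_{\phi_+}(z)},\qquad0<\Re z<1 .
\end{equation}

Uniqueness of the Wiener--Hopf factorization within $\B$ is known \cite{DSTW}. We need a version for candidate factors that are not known beforehand to lie in $\B$. The proof is a variant of the classical Liouville argument.

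\begin{lem}\label{Liou}
Let $A_+$ and $A_-$ be finite products and quotients of functions in $\B$ that have no zero on $i\R\setminus\{0\}$. Suppose that $A_+(-z)=A_-(z)$ on $i\R\setminus\{0\}$, and that $A_+(u)+1/A_+(u)=O(u)$ as $u\to+\infty$. Then $A_+$ and $A_-$ are equal to the same positive constant.
\end{lem}

\begin{proof}
Put $F(z)=A_-(z)$ for $\Re z\geq0$ and $F(z)=A_+(-z)$ for $\Re z\leq0$. By Morera's theorem $F$ is holomorphic on $\C\setminus\{0\}$, and it has no zero there. For $\phi\in\B$ and $\Re w>0$,
\[
\phi(1)\min(1,\Re w)\leq\phi(\Re w)\leq|\phi(w)|\leq C(1+|w|).
\]
Hence the harmonic function $H=\log|F|$ satisfies
\[
|H(w)|\leq C\big(1+\big|\log|w|\big|+\big|\log|\Re w|\big|\big).
\]
Average this over the circle of centre $z$ and radius $|z|/2$. Since $\int_0^{2\pi}|\log|t+\cos s||\,ds$ is bounded for $|t|\leq2$, we get $|H(z)|\leq C(1+|\log|z||)$. So $F$ is rational, and $F(z)=cz^k$ for an integer $k$. As $F$ is positive on both real half-lines, $k$ is even. The growth condition gives $|k|\leq1$, so $k=0$.
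\end{proof}

Let $\chi\in\Dt$ have factors $\chi_\pm$, let $\psi=z\phi\in\Ct$, and let $\phi_\pm$ be the factors of $\chi\star\psi$. The lemma applies to $A_+=\phi_+/\chi_+$ and $A_-=\chi_-\phi/\phi_-$. It shows that
\begin{equation}\label{WHstar}
\text{the Wiener--Hopf factors of $\chi\star\psi$ are $\chi_+$ and $\chi_-\phi$.}
\end{equation}

\begin{thm}\label{expf}
Let $\theta\geq0$ and let $V$ be a positive random variable. The following are equivalent.
\begin{enumerate}
\item For every $\psi\in\Ct$ with $\psi'(0+)>0$, there is $\Psi\in\N$ with $VI_\psi\eqd I_\Psi$.
\item $V\eqd I_\chi$ for some $\chi\in\Dt$.
\end{enumerate}
In that case $I_{\chi\star\psi}\eqd I_\chi I_\psi$.
\end{thm}

\begin{proof}
The factors of $\psi=z\phi$ are $z$ and $\phi$. So under (2) the factorization follows from \eqref{mult}, \eqref{MI} and \eqref{WHstar}.

Assume (1). The choice $\psi(z)=z$ gives $V\eqd I_\chi$ with $\chi\in\N$. Now take $\psi(z)=z(z+\theta')$ with $\theta'>\theta$. Outside a discrete subset of $i\R$, the boundary values of \eqref{MI} at $z+1$ and $z$ are finite and non-zero, and their ratio is $-z/\Psi(-z)$. Comparing these ratios in $I_\Psi\eqd I_\chi I_\psi$ gives $\Psi(z)=(z+\theta')\chi(z)$. Let $\theta'\downarrow\theta$ and apply Theorem \ref{prod}.
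\end{proof}

For $0<\delta<\theta$ we have $I_{\chi_\delta}\eqd1/B(\theta-\delta,\delta)$, which gives the factorization in \cite[Theorem 4.6]{CKP}. For $\theta=0$ the factorization is that of \cite{PPS,PS12}.

\section{Entrance laws and intertwining relations of pssMp}

Lamperti's transformation \cite{Lamperti} attaches to $\Psi$ a pssMp of index $1$. Started from $x>0$, it is given, until it reaches $0$, by $X_t=x\exp\xi_{\tau(t/x)}$, where $\tau$ is the inverse of $s\mapsto\int_0^se^{\xi_r}dr$. Other positive indices reduce to this one by taking powers. We call $(\Psi,\gamma)$ \emph{admissible} if $\Psi\in\N^*$ and one of the following holds.

\smallskip
(a) $\gamma=0$, $\phi_+(0)=0$ and $\phi_+'(0+)<\infty$. Then $X$ does not hit $0$, and its law has a non-degenerate weak limit as $x\downarrow0$ \cite{BY,CKPR}. By \cite[Section 2]{PS18}, the position $J$ at time $1$ under the limit law satisfies
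\begin{equation}\label{MJ0}
\E[J^z]=\frac{\Gamma(-z)\Gamma_{\phi_-}(1+z)}{\phi_+'(0+)\Gamma_{\phi_+}(-z)},\qquad-1<\Re z<0 .
\end{equation}

(b) $0<\gamma<1$ and $\E[e^{\gamma\xi_1};1<\zeta]\leq1$. Equivalently, $\phi_+(\cdot-\gamma)\in\B$, and $\Psi(\cdot+\gamma)$ then has factors $\phi_+(\cdot-\gamma)$ and $\phi_-(\cdot+\gamma)$; see \cite{Vigon} and \cite[Section 3]{CLP}. Here $X$ hits $0$ and has a self-similar recurrent extension whose inverse local time at $0$ is $\gamma$-stable \cite{Fitz,Riv07}. It leaves $0$ continuously if $\Psi(\gamma)=0$, and by a jump otherwise. By \cite[Theorem 1 and Section 3]{Riv15}, the entrance law of its excursion measure at time $s$ is a constant multiple of
\begin{equation}\label{exc}
f\mapsto s^{-\gamma}\E[f(s/I)I^{\gamma-1}],\qquad I=I_{\Psi(\cdot+\gamma)} .
\end{equation}

In both cases we obtain a conservative self-similar semigroup $P^{\Psi,\gamma}$ on $[0,\infty)$. Let $\Sg$ be the set of these semigroups. From $0$, the position at time $t$ has the law of $tJ_{\Psi,\gamma}$ for a variable $J_{\Psi,\gamma}>0$. The semigroups preserve bounded continuous functions on $[0,\infty)$; in case (b), continuity at $0$ holds because the hitting time of $0$ tends to $0$ with $x$. By scaling, for every initial law,
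\begin{equation}\label{erg}
X_t/t\longrightarrow J_{\Psi,\gamma}\quad\text{in law as }t\to\infty .
\end{equation}
For $\psi=z\phi\in\Ct$, the pair $(\psi,0)$ is admissible and we drop the index $0$. By \eqref{MJ0}, $\E[J_\psi^z]=\Gamma_\phi(1+z)$.

We first put the two cases into one formula.

\begin{prop}\label{Mellin}
If $(\Psi,\gamma)$ is admissible, then for some $C>0$,
\begin{equation}\label{MJ}
\E[J_{\Psi,\gamma}^z]=M(z):=\frac{C\,\Gamma_{\phi_-}(1+z)}{\sin(\pi(\gamma-z))\,\Gamma(1+z)\,\Gamma_{\phi_+}(-z)},\qquad\gamma-1<\Re z<0 .
\end{equation}
On the strip $\Sigma=\{-1<\Re z<0\}$, the function $M$ is meromorphic and zero-free. It has no pole if $\gamma=0$, and a single, simple pole at $\gamma-1$ otherwise. It extends continuously and without zeros to the non-real boundary points, and
\begin{equation}\label{rec}
M(z)=\frac{\Psi(z)}zM(z-1),\qquad z\in i\R\setminus\{0\}.
\end{equation}
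In particular, $\E[J_{\Psi,\gamma}^{is}]\neq0$ for all real $s$, and the law of $J_{\Psi,\gamma}$ determines $(\Psi,\gamma)$.
\end{prop}

\begin{proof}
For $\gamma=0$, \eqref{MJ} follows from \eqref{MJ0} and the reflection formula. For $\gamma>0$, the age of the excursion straddling time $1$ has the law of $B(1-\gamma,\gamma)$. Given the age $s$, the position has the law \eqref{exc}, normalized. Hence $\E[J_{\Psi,\gamma}^z]$ is proportional to $\E[I^{\gamma-z-1}]\,\Gamma(1-\gamma+z)/\Gamma(1+z)$, and \eqref{MI} gives \eqref{MJ}. The other assertions follow from the properties of $\Gamma_\phi$, since $\phi_\pm$ have no zero on $i\R\setminus\{0\}$.
\end{proof}

\begin{lem}\label{Wiener}
Let $\nu\neq0$ be a finite positive measure on $(0,\infty)$. Let $h$ be bounded and continuous on $(0,\infty)$, with $\int h(ty)\nu(dy)=0$ for all $t>0$. Then $h\equiv0$ in each of the following cases:
\begin{enumerate}
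\item $\int y^{is}\nu(dy)\neq0$ for all real $s$;
\item $h(y)=O(1/y)$ as $y\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Pass to logarithmic coordinates and convolve $\nu$ with a Gaussian density. By Wiener's theorem \cite[Theorem 9.3]{Rudin}, the Fourier transform of the distribution $h\circ\exp$ is supported in $\{s:\int y^{is}\nu(dy)=0\}$. This settles (1). In any case, that transform vanishes near $0$. Under (2) it is the distributional boundary value of $w\mapsto\int e^{wx}h(e^x)dx$, which is holomorphic and $O(1/\Re w)$ for $0<\Re w<1/2$. Such a function is zero if its boundary value vanishes on an interval \cite[Theorem 3.1.15]{Hor}.
\end{proof}

A Markov kernel $\Lambda$ on $[0,\infty)$ \emph{intertwines $P$ with $Q$} if $P_t\Lambda=\Lambda Q_t$ for all $t\geq0$. The first part of the next theorem is the criterion of Carmona, Petit and Yor \cite{CPY}, whose injectivity hypothesis is automatic by Proposition \ref{Mellin}. The second part shows that multiplicative kernels account for all intertwined pairs. Its averaging argument is modelled on the comparison of translation experiments in statistics \cite{Boll}.

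\begin{thm}\label{crit}
Let $P,Q\in\Sg$ have entrance variables $J,\widetilde J$.
\begin{enumerate}
\item $\Lambda_V$ intertwines $P$ with $Q$ if and only if $\widetilde J\eqd VJ$. The law of $V$ is then unique.
\item Some Markov kernel intertwines $P$ with $Q$ if and only if a multiplicative one does, that is, if and only if $s\mapsto\E[\widetilde J^{is}]/\E[J^{is}]$ is positive definite.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Necessity follows by evaluating at $0$, and uniqueness from $\E[J^{is}]\neq0$. Conversely, $\widetilde J\eqd VJ$ means that $P_s\Lambda_V(0,\cdot)=Q_s(0,\cdot)$ for all $s$. For $f$ bounded and continuous, put $h=P_t\Lambda_Vf-\Lambda_VQ_tf$. Then
\[
\E[h(sJ)]=P_sh(0)=Q_{s+t}f(0)-Q_sQ_tf(0)=0,\qquad s>0,
\]
so $h\equiv0$ by Lemma \ref{Wiener}(1).

(2) Let $\Lambda$ intertwine $P$ with $Q$, and put $\mu=\Lambda(0,\cdot)$. Let $U_n$ be uniform on $[n,2n]$ and independent of $J$, and put $Z_n=e^{U_n}J$. Given $(U_n,J)$, draw $Y_n$ from $\Lambda(Z_n,\cdot)$, and put $V_n=Y_n/Z_n$.

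Given $U_n=u$, the law of $Y_n$ is $P_{e^u}\Lambda(0,\cdot)=\mu Q_{e^u}$. By \eqref{erg}, $JV_n=e^{-U_n}Y_n$ converges in law to $\widetilde J$. In particular $(V_n)$ is tight.

Given $J$, the law of $\log Z_n$ is within $\min(1,|\log J|/n)$ of the uniform law on $[n,2n]$ in total variation. The conditional law of $V_n$ depends on $Z_n$ only. So the law of $(J,V_n)$ is within $o(1)$ of a product measure. Along a subsequence, $(J,V_n)$ therefore converges in law to an independent pair $(J,V)$ with $JV\eqd\widetilde J$. This forces $V>0$, and (1) applies. The last equivalence is Bochner's theorem.
\end{proof}

If $P$ and $Q$ are intertwined in both directions, then $|\E[V^{is}]|=1$ for all $s$, so $V$ is constant. Hence no Markov kernel reverses \eqref{old}. We now list all beta intertwinings.

\begin{thm}\label{beta}
Let $a,b>0$, and let $(\Psi,\gamma)$ and $(\widetilde\Psi,\widetilde\gamma)$ be admissible. The kernel $\Lambda_{B(a,b)}$ intertwines $P^{\Psi,\gamma}$ with $P^{\widetilde\Psi,\widetilde\gamma}$ if and only if
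\begin{equation}\label{ratio}
\widetilde\Psi(z)=\frac{z+a-1}{z+a+b-1}\,\Psi(z),\qquad z\in i\R\setminus\{0\},
\end{equation}
and one of the following holds:
\begin{enumerate}
\item $a\geq1$ and $\widetilde\gamma=\gamma$;
\item $a<1$, $\widetilde\gamma=1-a$ and $\gamma=(1-a-b)^+$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{crit} and analytic continuation, the intertwining holds if and only if
\begin{equation}\label{MM}
\widetilde M(z)/M(z)=C\,\Gamma(a+z)/\Gamma(a+b+z)\quad\text{on }\Sigma
\end{equation}
for some constant $C$, whose value is then fixed by letting $z\to0$.

Assume \eqref{MM}. Then \eqref{rec} gives \eqref{ratio}. In $\Sigma$, the right-hand side of \eqref{MM} has a pole at $-a$ if $a<1$, a zero at $-a-b$ if $a+b<1$, and no other zero or pole. Comparison with Proposition \ref{Mellin} gives (1) or (2).

Conversely, assume \eqref{ratio}. In case (1), the function $\phi(z)=(z+a-1)/(z+a+b-1)$ lies in $\B$. Lemma \ref{Liou} allows us to take $\widetilde\phi_+=\phi_+$ and $\widetilde\phi_-=\phi\,\phi_-$. So $\widetilde M(z)/M(z)$ is proportional to $\Gamma_\phi(1+z)$, which is \eqref{MM}.

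In case (2), put $\theta=(a+b-1)^+$. One of $\gamma,\theta$ vanishes, so the multiplier in \eqref{ratio} equals $\frac{z-\widetilde\gamma}{z-\gamma}\cdot\frac z{z+\theta}$. Lemma \ref{Liou} allows us to take
\[
(z+\gamma)\widetilde\phi_+(z)=(z+\widetilde\gamma)\phi_+(z),\qquad(z+\theta)\widetilde\phi_-(z)=z\phi_-(z).
\]
By \eqref{mult} and \eqref{MJ}, $\widetilde M(z)/M(z)$ is proportional to
\[
\frac{\sin(\pi(\gamma-z))\Gamma(\gamma-z)}{\sin(\pi(\widetilde\gamma-z))\Gamma(\widetilde\gamma-z)}\,\frac{\Gamma(1+z)}{\Gamma(1+\theta+z)}
=\frac{\Gamma(a+z)\Gamma(1+z)}{\Gamma(1-\gamma+z)\Gamma(1+\theta+z)},
\]
which equals $\Gamma(a+z)/\Gamma(a+b+z)$.
\end{proof}

\begin{remark}
The three parts of \cite[Theorem 5.2]{CKP} correspond to spectrally negative exponents and to $(a,b)=(1+\theta-\delta,\delta)$, $(1-\theta,\theta)$ and $(1-\delta,\delta)$. These are the parameters in the factorizations stated there. The superscripts printed on the Erd\'elyi--Kober operators differ from them, and the operators should be read as $\mathbf D^{a-1,b}$, as we did in \eqref{old}.
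\end{remark}

We can now say exactly which positive jumps are compatible with \eqref{old}. For $\T_{\beta,\beta}$, the tail condition below appears as a sufficient condition in \cite{PS12,Alili}.

\begin{cor}
Let $\theta>0$ and $0<\delta<\theta+1$. Let $\Psi\in\N$ satisfy $\Psi(\theta)=0$, $\Psi'(\theta-)<\infty$ and $\Psi_\theta=\Psi(\cdot+\theta)\in\N^*$. Then $\Lambda_{B(1+\theta-\delta,\delta)}$ intertwines $P^{\Psi_\theta,0}$ with some $Q\in\Sg$ if and only if $e^{\delta y}\Pi(y,\infty)$ is non-increasing on $(0,\infty)$. In that case $Q=P^{\T_{\delta,\theta}\Psi,(\delta-\theta)^+}$.
\end{cor}

\begin{proof}
By Theorem \ref{beta}, we must decide when $(\widetilde\Psi,(\delta-\theta)^+)$ is admissible, where $\widetilde\Psi=\T_{\delta,\theta}\Psi$. Integration by parts puts $\widetilde\Psi$ in the form \eqref{LK}, with the same $\sigma$, no killing and the signed L\'evy measure
\[
e^{\theta y}\Big(\Pi(dy)+\delta\big(\kappa+\Pi(-\infty,y)\big)\one_{\{y<0\}}dy-\delta\,\Pi(y,\infty)\one_{\{y>0\}}dy\Big).
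\]
This measure is determined by $\widetilde\Psi$, so $\widetilde\Psi\in\N$ exactly under the stated condition. Assume that condition. If $\delta\leq\theta$, Lemma \ref{Liou} shows that $\widetilde\Psi$ and $\Psi_\theta$ have the same ascending factor, which gives (a). If $\delta>\theta$, then $\Pi(y,\infty)=O(e^{-\delta y})$, so $\widetilde\Psi$ is finite and negative on $(0,\delta-\theta)$. Fatou's lemma gives (b).
\end{proof}

We come to the main result. Say that a Markov kernel $\Lambda$ \emph{accepts} $\psi\in\Ct$ if it intertwines $P^\psi$ with some member of $\Sg$. The kernel is not assumed to be multiplicative, or regular in any way.

\begin{thm}\label{main}
Let $\theta\geq0$ and let $\Lambda$ be a Markov kernel on $[0,\infty)$. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ accepts every $\psi\in\Ct$.
\item $\Lambda$ accepts $z$ and $z(z+\theta)$, the exponents of uniform motion and of a squared Bessel process.
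\item $\Lambda=\Lambda_V$ with $V=J_{\chi,\gamma}$, where $\chi\in\Dt$ and $(\chi,\gamma)$ is admissible.
\end{enumerate}
In that case, for every $\psi\in\Ct$, the pair $(\chi\star\psi,\gamma)$ is admissible and
\begin{equation}\label{new}
P^\psi_t\Lambda=\Lambda P_t^{\chi\star\psi,\gamma},\quad t\geq0,\qquad\text{and}\qquad J_{\chi\star\psi,\gamma}\eqd J_{\chi,\gamma}J_\psi .
\end{equation}
\end{thm}

\begin{proof}
Assume (3), and let $\psi=z\phi\in\Ct$. By Theorem \ref{prod}, $\chi\star\psi\in\N^*$. By \eqref{WHstar} it has the same ascending factor as $\chi$, so $(\chi\star\psi,\gamma)$ is admissible. By \eqref{mult}, \eqref{WHstar} and \eqref{MJ}, $\E[J_{\chi\star\psi,\gamma}^z]$ is proportional to $\E[J_{\chi,\gamma}^z]\Gamma_\phi(1+z)$. This proves the factorization in \eqref{new}, and Theorem \ref{crit} gives the intertwining. So (1) holds, and (1) trivially implies (2).

Assume (2). Let $Q=P^{\chi,\gamma}$ and $\widetilde Q=P^{\widetilde\Psi,\widetilde\gamma}$ be the semigroups corresponding to $z$ and $z(z+\theta)$, with entrance variables $J$ and $\widetilde J$. Put $\mu=\Lambda(0,\cdot)$. The pssMp with exponent $z$ is $x+t$, and the entrance variable for $z(z+\theta)$ is a gamma variable $G$ of parameter $1+\theta$. Evaluating the two intertwinings at $0$ gives
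\begin{equation}\label{two}
\Lambda(x,\cdot)=\mu Q_x,\qquad\mu\widetilde Q_t=\E[\mu Q_{tG}],\qquad x,t\geq0 .
\end{equation}
Rescale the second identity by $t$ and let $t\to\infty$. By \eqref{erg}, $\widetilde J\eqd GJ$. Hence $\widetilde M(z)=M(z)\Gamma(1+\theta+z)/\Gamma(1+\theta)$ on $\Sigma$, and \eqref{rec} yields
\begin{equation}\label{shift}
\widetilde\Psi(z)=(z+\theta)\chi(z).
\end{equation}
So $\chi\in\Dt$ by Theorem \ref{prod}. It remains to prove that $\mu=\delta_0$, since the first identity in \eqref{two} then says that $\Lambda=\Lambda_J$.

Suppose that $\mu(0,\infty)>0$. For $f\in C_c^\infty(0,\infty)$, put
\[
h(y)=\widetilde Q_1f(y)-\E[Q_Gf(y)] .
\]
This function is bounded and continuous, and $h(0)=0$ because $\widetilde J\eqd GJ$. Applying \eqref{two} to $f(\cdot/t)$ and scaling, we get
\[
\int_{(0,\infty)}h(y/t)\,\mu(dy)=0,\qquad t>0 .
\]
A pssMp started from $y$ can leave $[y/2,2y]$ by time $s$ only if its L\'evy process leaves $[-\log2,\log2]$, or is killed, by time $2s/y$. This has probability at most $Cs/y$. Thus $h(y)=O(1/y)$ at infinity, and Lemma \ref{Wiener}(2) gives $h\equiv0$. As $f$ was arbitrary, scaling gives
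\[
\widetilde Q_tf(1)=\E[Q_{tG}f(1)],\qquad t>0,\quad f\in C_c^\infty(0,\infty).
\]
Now differentiate at $t=0$. By Dynkin's formula, the derivative of $Q_tf(1)$ is the generator of the L\'evy process applied to $f\circ\exp$ at the origin, and likewise for $\widetilde Q$. The behaviour at $0$ plays no part, because a visit to a small neighbourhood of $0$ followed by a return to the support of $f$ has probability $o(t)$. Since $|Q_tf(1)-f(1)|\leq Ct$, dominated convergence gives $\widetilde\Psi=\E[G]\chi=(1+\theta)\chi$. This contradicts \eqref{shift}.
\end{proof}

For $\chi=\chi_\delta$ and $\gamma=(\delta-\theta)^+<1$, relation \eqref{new} is \eqref{old}. For $\theta=\gamma=0$, the exponent $\chi$ is that of a subordinator, and the kernels are of the type used in \cite{PS18}. We end with two families that lie outside both cases.

\begin{exa}[The whole range of $\delta$]
Let $\delta>\theta$ be arbitrary and $0<\gamma<\min(1,\delta-\theta)$. The pair $(\chi_\delta,\gamma)$ is admissible, and the factors of $\chi_\delta$ are $z+\delta-\theta$ and $z/(z+\theta)$. By \eqref{MJ},
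\[
\E[J_{\chi_\delta,\gamma}^z]=C\,\frac{\Gamma(1-\gamma+z)}{\Gamma(1+\theta+z)}\,\frac{\Gamma(\gamma-z)}{\Gamma(\delta-\theta-z)} .
\]
Hence, for every $\psi\in\N_-$ that is eventually positive and has largest root $\theta$,
\[
P_t^{\psi_\theta}\Lambda_V=\Lambda_VP_t^{\T_{\delta,\theta}\psi,\gamma},\qquad V=\frac{B(1-\gamma,\theta+\gamma)}{B(\gamma,\delta-\theta-\gamma)} .
\]
So the restriction $\delta<\theta+1$ disappears once the second process may leave $0$ by a jump.
\end{exa}

\begin{exa}[Non-rational multipliers]
Let $\theta,\delta>0$ and $r\geq0$. Take $c=1$, $\kappa=0$ and $\pi(y)=\delta\theta e^{\theta y}\one_{\{y<-r\}}$, so that
\[
\chi(z)=z-\delta e^{-\theta r}+\delta\theta\,\frac{e^{-r(z+\theta)}}{z+\theta}.
\]
If $\chi'(0)\geq0$, then \eqref{new} holds with $\gamma=0$, and $V$ is the variable in $(0,1]$ with moments $\E[V^n]=\prod_{k=1}^n\chi(k)/k$. The beta kernel is the case $r=0$. One may also add to $\pi$ any positive multiple of $e^{\theta y}\one_{(0,r')}(y)$, $r'>0$, which gives kernels for which $\chi$ has jumps of both signs.
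\end{exa}

\end{document}
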